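\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\artanh}{artanh}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\bsb}{\beta_{\mathrm{SB}}}
\newcommand{\tn}{t_{\mathrm{nGS}}}
\newcommand{\ds}{\tfrac{d}{ds}}

\begin{document}

\title{Glauber dynamics of the Curie-Weiss model:\\
Ordered histories and a short route to the loss of Gibbsianness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ermolaev and K\"ulske described when the Curie-Weiss model at inverse
temperature $\beta$ loses the Gibbs property under a Glauber dynamics at
inverse temperature $\beta'$, and which magnetizations become bad. We give an
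elementary, self-contained proof of their theorem, after two necessary
corrections. The proof rests on a maximum principle and on the fact that
optimal histories do not cross. It uses no path large deviation principle and
never evaluates the cost of a path.

For high initial temperature and for cooling we prove the statements as given.

For heating we prove the full classification of bad points for
$\beta'\le 3/2$, with a corrected symmetry-breaking temperature, and we show
that the classification is false for large $\beta'$. A sharp transition time,
and the fact that eventually only zero is bad, are obtained for every $\beta'$.
\end{abstract}

\section{Introduction}

A Gibbs measure can lose the Gibbs property in finite time under a spin-flip
dynamics. This was discovered on the lattice by van Enter, Fern\'andez, den
Hollander and Redig \cite{EFHR02}. K\"ulske and Le Ny \cite{KL} treated the
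Curie-Weiss model under independent spin flips and found that the first bad
magnetizations can be non-zero. Ermolaev and K\"ulske \cite{EK} then stated a
classification for dynamics at any temperature. Like \cite{EFHR10}, they
explain bad points by the coexistence of several most likely histories.

Their argument has three stages: a path large deviation principle, a formula
for the conditional probabilities in terms of a single spin driven by the
optimal path, and a comparison of the costs of competing paths. The first
stage is sketched. In the second, a jump of the path is argued to give a jump
of the kernel generically. The third relies on symmetry and on numerics.

Two later works are closest to ours. Fern\'andez, den Hollander and
Mart\'inez \cite{FHM} gave a complete analysis for $\beta'=0$, where paths and
costs are explicit. Kraaij, Redig and van Zuijlen \cite{KRZ} proved for
general rates that the optimal path is unique exactly where the rate function
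is differentiable. They studied differentiability through order preservation,
linearization and rotation of the Hamiltonian flow, and we use all three
ideas. Their equivalence does not include the conditional probabilities. The
same singularities appear in physics as finite-time dynamical phase
transitions \cite{ME}.

Here we start from the master equation and arrive at the set of bad points by
one-dimensional arguments. For $\beta'>0$ we know of no earlier complete proof
of the classification.

\subsection{The initial model}

For $\beta\ge0$ let $\mu_{\beta,N}$ be the probability measure on
$\{-1,1\}^N$ proportional to $\exp(N\beta m^2/2)$, where
$m=\frac1N\sum_i\sigma_i$. We write $m_\beta$ for the largest solution of
$m=\tanh\beta m$.

\subsection{The time evolution}

Let $\beta'\ge0$. As in \cite{EK}, spin $i$ flips at rate
$c(\sigma_i,\frac1N\sum_{j\ne i}\sigma_j)$, where
\[
c(\mp,x)=\frac{e^{\pm\beta'x}}{D(x)},\qquad D(x)=\cosh\beta'x-x\sinh\beta'x .
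\]
The generator $L_N$ is reversible for $\mu_{\beta',N}$. Let $\mu_{t,N}$ be the
law at time $t$ of the process started from $\mu_{\beta,N}$.

\subsection{Gibbsianness in mean field}

Let $\gamma_{t,N}(\sigma_1|\widehat m)$ be the conditional law of $\sigma_1$
under $\mu_{t,N}$, given that the other $N-1$ spins have mean $\widehat m$.

\begin{defn}[\cite{KL,EK}]
A point $x\in(-1,1)$ is \emph{good} at time $t$ if for all $\alpha$ near $x$
the kernels $\gamma_{t,N}(\cdot|\alpha_N)$ have a common limit
$\gamma_t(\cdot|\alpha)$ along all admissible sequences $\alpha_N\to\alpha$,
and this limit is continuous at $x$. The other points are \emph{bad} and form
the set $B_t$. The model is \emph{Gibbs} at time $t$ if $B_t=\emptyset$.
\end{defn}

\subsection{Main Theorem}

Put $k=1-\beta'$. For $\beta>\max\{1,\beta'\}$ let
\[
\tn=\frac1{4k}\ln\frac{\beta-\beta'}{\beta-1},
\]
read as $1/(4(\beta-1))$ if $k=0$. Let $\bsb=\bsb(\beta')$ be the solution
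$\beta>\max\{1,\beta'\}$ of
\begin{equation}\label{SB}
4\beta^3+12\beta\beta'-6\beta^2(1+\beta')-\beta'(3+3\beta'-\beta'^2)
=\int_0^1\frac{4k(1-k^3)\,z^4\,dz}{\sqrt{4(\beta-1)(\beta-\beta')+k^2z^2}}.
\end{equation}
It exists and is unique by Lemma \ref{lem:SB}.

\begin{thm}\label{main}
The time-evolved Curie-Weiss model has the following properties.
\begin{enumerate}
\item \emph{High initial temperature.} If $\beta\le1$, it is Gibbs for all
$t\ge0$.

\item \emph{Heating.} Let $\beta>\max\{1,\beta'\}$. There is $t_0\in(0,\tn]$
such that the model is Gibbs if and only if $t\le t_0$. Moreover $0\in B_t$
for $t>\tn$, and $B_t=\{0\}$ for all large $t$.
\begin{enumerate}
\item Suppose that $\beta'\le3/2$ and $\beta\le\bsb$, or that $\beta'>3/2$ and
$\beta-\beta'$ is small enough, depending on $\beta'$. Then $t_0=\tn$, and
$B_t=\{0\}$ for all $t>\tn$.
\item Suppose that $\beta>\bsb$. Then there is $t_1\in(t_0,\tn]$ such that
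$0\in B_t$ if and only if $t\ge t_1$. If $\beta'\le3/2$, then
$B_t=\{\pm\widehat m_c(t)\}$ with $\widehat m_c(t)\in(0,1)$ for $t_0<t<t_1$,
and $B_t=\{0\}$ for $t>t_1$.
\end{enumerate}

\item \emph{Cooling.} Let $1<\beta<\beta'$. There is
$t_{\mathrm{per}}\in(0,\infty)$ such that the model is Gibbs if and only if
$t\le t_{\mathrm{per}}$. The point $0$ is good at all times.
\end{enumerate}
\end{thm}

Parts 1 and 3 are those of the Main Theorem of \cite{EK}. Part 2 cannot be
proved as stated there, for two reasons.

First, \cite{EK} has $0$ on the right side of \eqref{SB}. That equation comes
from the linearized flow, but the cubic term of the force contributes at the
same order. The integral vanishes only for $\beta'\in\{0,1\}$.

Second, \cite{EK} asserts for every $\beta'$ that the bad set passes either
through $\emptyset,\{0\}$ or through $\emptyset,\{\pm\widehat m_c\},\{0\}$.
This is false, whatever threshold is used.

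\begin{prop}\label{counter}
Let $\beta=\beta'+2$ with $\beta'$ sufficiently large. Then for all $t$ in some
non-empty open interval, $B_t$ contains both $0$ and a pair of non-zero points.
\end{prop}

Some restriction on $\beta'$ is therefore needed. The range $\beta'\le3/2$
contains all high-temperature dynamics and the low-temperature example
$\beta'=3/2$ of \cite{EK}. We do not claim that it is optimal. For
$\beta'>3/2$ we do not count the bad points beyond what the theorem says.

\subsection{Strategy of proof}

By reversibility, the conditional probabilities at finite $N$ are an explicit
function of the discrete slope of $\log(d\mu_{t,N}/d\mu_{\beta',N})$. In
Section 2 a maximum principle shows that this logarithm is semiconvex, so its
slopes converge. This identifies the bad points through multiple optimal
histories, and no cancellation has to be excluded.

In Section 3 we follow the set of initial points whose histories are still
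optimal. This set shrinks in time, and each of its gaps produces a bad point.
Parts 1 and 3 and the sharpness of the transition follow at once. Heating is
governed by the time $T(y)$ at which the history from $y$ reaches zero. The
only substantial computation, Proposition \ref{key}, serves to count the bad
points. Section 4 proves Proposition \ref{counter}, and the Appendix contains
the elementary inequalities.

Several tools are adapted from the theory of convex conservation laws:
one-sided bounds for difference schemes \cite{BO}, the variational
representation of semiconvex solutions \cite{CS}, non-crossing of
characteristics \cite{Da}, and counting shocks through the minima of the
focusing time \cite{TT}. We prove what we need of each.

\section{Maximum principle and limiting conditional probabilities}

From now on $b=\beta'$ and $\lambda=2(\beta-b)$. Time is doubled, so that time
$\tau$ (or $s$) corresponds to $t=\tau/2$. The dynamics enters through
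\begin{equation}\label{w}
w(x)=\tanh(\artanh x-bx)=\frac{x\cosh bx-\sinh bx}{D(x)},\qquad
w'(x)=\frac{k+bx^2}{D(x)^2}.
\end{equation}
This function is odd and analytic near $[-1,1]$, with $w(1)=1$ and $w'(1)>0$.
By Lemma \ref{lem:w} it is convex on $[0,1]$. We extend it from $[-1,1]$ to a
smooth odd function which is convex on $[0,\infty)$ and affine near infinity.

The \emph{history} $X_s(y)$ of $y\in[-1,1]$ is the solution of
\begin{equation}\label{hist}
\ddot X=w(X)w'(X),\qquad X_0=y,\qquad
\dot X_0=w(y)\cosh\lambda y-\sinh\lambda y .
\end{equation}
The differential equation is the Euler-Lagrange equation of \cite{EK}. A
history which reaches $\pm1$ is accelerated outwards and never returns to
$(-1,1)$.

The density $h_t=d\mu_{t,N}/d\mu_{b,N}$ is a function of $m$, and
$\partial_th=L_Nh$ by reversibility. Let $\delta=2/N$ and
$\Phi_N(s,m)=\delta\log h_{s/2}(m)+\text{const}$, normalized by
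$\Phi_N(0,m)=\lambda m^2/2$. In terms of the slopes
$\theta^\pm(m)=\pm(\Phi_N(m\pm\delta)-\Phi_N(m))/\delta$,
\begin{equation}\label{scheme}
\partial_s\Phi_N=\sum_\pm p^\pm\bigl(e^{\pm\theta^\pm}-1\bigr),\qquad
p^\pm(m)=\frac{1\mp m}2\,c\Bigl(\mp,m\pm\frac1N\Bigr).
\end{equation}
Here $p^\pm\to(1\mp w)/2$ in $C^2[-1,1]$. Since $p^\pm(\pm1)=0$, no term refers
to a site outside $[-1,1]$. With $x=\frac{N-1}N\widehat m$ we have the exact
identity
\begin{equation}\label{odds}
\log\frac{\gamma_{s/2,N}(+|\widehat m)}{\gamma_{s/2,N}(-|\widehat m)}
=2bx+\theta^+\Bigl(x-\frac1N\Bigr).
\end{equation}
In this section $N$ is large, and $K,\kappa$ denote positive constants which
depend only on $\beta$ and $b$.

\begin{lem}\label{apriori}
We have $|\partial_s\Phi_N|\le K$, $|\theta^\pm|\le K$ and
$z:=(\theta^+-\theta^-)/\delta\ge-K$.
\end{lem}

\begin{proof}
The inequalities $\pm L_Nh_0\le KNh_0$ are preserved by the semigroup. This
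gives the first bound.

Fix $\eta>0$ such that $p^+$ strictly decreases and $p^-$ strictly increases on
$[1-\eta,1]$. For $m\le1-\eta$ we have $p^+\ge\kappa$, so $\theta^+\le K$ by
\eqref{scheme}. If $\theta^+$ attains a positive maximum $\theta$ at some
$m>1-\eta$, then
\[
\delta\,\partial_s\theta^+(m)\le
\sum_\pm\bigl(p^\pm(m+\delta)-p^\pm(m)\bigr)(e^{\pm\theta}-1)<0 .
\]
Hence $\theta^+\le K$ everywhere. The lower bound follows as $\Phi_N$ is even.

Finally let $z$ be minimal at $m$. Then
$\theta^\pm(m+\delta)\ge\theta^\pm(m)+\delta z$, with equality for $\theta^-$,
and $\theta^\pm(m-\delta)\le\theta^\pm(m)-\delta z$, with equality for
$\theta^+$. The second difference of \eqref{scheme} therefore gives
\begin{align*}
\delta^2\partial_sz
&\ge\sum_\pm e^{\pm\theta^\pm(m)}\bigl[p^\pm(m+\delta)e^{\pm\delta z}-2p^\pm(m)
+p^\pm(m-\delta)e^{\mp\delta z}\bigr]-K\delta^2\\
&\ge\kappa(\cosh\delta z-1)-K\delta|\sinh\delta z|-K\delta^2 .
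\end{align*}
As $\delta z$ is bounded, $\partial_sz\ge\kappa z^2-K|z|-K$. This is positive
when $z$ is very negative, so the minimum of $z$ stays bounded below.
\end{proof}

Along a subsequence, the linear interpolations of $\Phi_N$ thus converge
locally uniformly to a Lipschitz function $\Phi$ such that $\Phi+Kx^2$ is
convex in $x$. Slopes of convergent convex functions converge where the limit
is differentiable. So $\theta^\pm(m_N)\to\Phi_x(s,x)$ whenever
$m_N\to x\in(-1,1)$ and this derivative exists. Integrating \eqref{scheme} in
time, we obtain
\begin{equation}\label{HJ}
\Phi_s=\HH(x,\Phi_x)\quad\text{a.e.},\qquad
\HH(x,\theta)=\cosh\theta-1-w(x)\sinh\theta .
\end{equation}
Let $\ell(x,\dot x)=\sup_\theta\{-\theta\dot x-\HH(x,\theta)\}$. This function
is smooth on $(-1,1)\times\R$ and strictly convex in $\dot x$. The
\emph{defect} of a Lipschitz path $\xi:[s,\tau]\to(-1,1)$ is
\[
\Delta(\xi)=\Phi(\tau,\xi_\tau)-\Phi(s,\xi_s)+\int_s^\tau\ell(\xi,\dot\xi).
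\]

\begin{prop}\label{defect}
Every path has $\Delta\ge0$. For $\tau>0$, every $x\in(-1,1)$ is the endpoint
of a path on $[0,\tau]$ with $\Delta=0$. Every such path is a history, and its
final velocity is $-\HH_\theta(x,\Phi_x(\tau,x))$ if $\Phi_x(\tau,x)$ exists.
\end{prop}

\begin{proof}
Let $Z$ be the null set where $\Phi$ is not differentiable or \eqref{HJ}
fails. If $(s,\xi_s)\notin Z$ for almost all $s$, then
\begin{equation}\label{fenchel}
\Delta(\xi)=\int\bigl[\HH(\xi,\Phi_x)+\Phi_x\dot\xi+\ell(\xi,\dot\xi)\bigr]ds\ge0 .
\end{equation}
By Fubini's theorem this applies to almost every small translate of a given
path. So $\Delta\ge0$ by continuity.

Let $\vartheta_N(s,\cdot)$ interpolate $\theta^+$ linearly, and be constant on
the last cell. Solve $\dot\xi=-\HH_\theta(\xi,\vartheta_N(s,\xi))$ backwards
from $\xi_\tau=x$. The vector field
$w\cosh\vartheta_N-\sinh\vartheta_N$ is bounded, and it points outwards in
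fixed neighborhoods of $\pm1$. Hence the solution $\xi^{N,x}$ stays away from
$\pm1$, uniformly in $N$ and locally uniformly in $x$. By Lemma \ref{apriori}
the spatial derivative of the field is at most $K$, so
$|x-x'|\le e^{K\tau}|\xi^{N,x}_s-\xi^{N,x'}_s|$. The image of Lebesgue measure
under $x\mapsto\xi_s^{N,x}$ thus has density at most $e^{K\tau}$. Therefore
\eqref{fenchel} applies for almost every $x$. Its integrand equals
$\HH(\xi,\Phi_x)-\HH(\xi,\vartheta_N)-(\Phi_x-\vartheta_N)\HH_\theta(\xi,\vartheta_N)$,
whence
\[
\int_{-1}^1\Delta(\xi^{N,x})\,dx\le
Ke^{K\tau}\int_0^\tau\!\!\int_{-1}^1|\Phi_x-\vartheta_N|\,dx\,ds\longrightarrow0 .
\]
Given $x$, we can thus choose such paths with endpoints tending to $x$ and
defects tending to $0$. A subsequence converges uniformly. The limit has
$\Delta=0$, because $\int\ell$ is lower semicontinuous by convexity.

A path with $\Delta=0$ minimizes $\int\ell-\lambda\xi_0^2/2$ given its
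endpoint. Put $\theta=-\ell_{\dot x}(\xi,\dot\xi)$. The Euler-Lagrange equation
in integrated form and the condition at the free end give
\[
\dot\xi=w(\xi)\cosh\theta-\sinh\theta,\qquad
\dot\theta=-w'(\xi)\sinh\theta,\qquad\theta_0=\lambda\xi_0 .
\]
Differentiating once more yields \eqref{hist}. If $\Phi_x(\tau,x)$ exists,
varying the endpoint in $\Delta\ge0$ gives $\theta_\tau=\Phi_x(\tau,x)$.
\end{proof}

In particular $\Phi(\tau,x)=\max\{\lambda\xi_0^2/2-\int\ell:\xi_\tau=x\}$, so
the whole sequence $\Phi_N$ converges.

\begin{defn}
Let $O_\tau$ be the set of $y$ whose history on $[0,\tau]$ lies in $(-1,1)$ and
has zero defect. Such histories are \emph{optimal}. A point $x$ is a
\emph{kink} at time $\tau$ if $x=X_\tau(y)$ for more than one $y\in O_\tau$.
\end{defn}

The set $O_\tau$ is symmetric, and $X_\tau(O_\tau)=(-1,1)$. By continuity of the
defect, $\{(\tau,y):y\in O_\tau\}$ is relatively closed in
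$\{(\tau,y):|X_\tau(y)|<1\}$. We refer to this as \emph{closedness}.

\begin{thm}\label{bridge}
The set $B_{\tau/2}$ is the closure in $(-1,1)$ of the set of kinks at time
$\tau$. Off the kinks the limiting kernel exists, and
\[
\gamma_{\tau/2}(\sigma_1|x)\propto
\exp\bigl(\sigma_1(bx+\tfrac12\Phi_x(\tau,x))\bigr).
\]
At each kink it has a jump.
\end{thm}

\begin{proof}
The case $\tau=0$ is clear. If $\Phi_x(\tau,x)$ exists, it determines the final
velocity and hence the optimal history. Otherwise $\Phi_x(\tau,\cdot)$ has two
different one-sided limits at $x$. Approach $x$ from either side through
points of differentiability. By closedness we get two optimal histories with
different final velocities. So the kinks are exactly the points where
$\Phi_x(\tau,\cdot)$ does not exist.

The formula now follows from \eqref{odds}. By semiconvexity it is continuous
on every interval without kinks, and it jumps at each kink. A diagonal choice
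of $\alpha_N$ realizes both one-sided limits, so there is no common limit at a
kink. Hence accumulation points of kinks are bad too.
\end{proof}

\section{Phase-space geometry and ordered histories}

\subsection{Optimal histories do not cross}

Let $J_s(y)=\partial_yX_s(y)$. It solves a linear second-order equation in $s$
with $J_0=1$, so its zeros are simple.

\begin{lem}\label{order}
The sets $O_\tau$ decrease in $\tau$, and $X_\tau$ is non-decreasing on
$O_\tau$. Let $y\in O_\tau$ and $s<\tau$. Then no other point of $O_s$ is
mapped to $X_s(y)$, we have $J_s(y)>0$, and $X_s(y)$ is good at time $s$. If
$y>0$, then $X_s(y)>0$.
\end{lem}

\begin{proof}
Defects are non-negative and additive, so $O_\tau\subset O_s$. Suppose
$y'\in O_s$ and $X_s(y')=X_s(y)$. Follow the history of $y'$ until time $s$ and
that of $y$ afterwards. This path has zero defect, so it solves \eqref{hist},
and $y'=y$. Thus optimal histories cannot meet before their final time. This
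gives the monotonicity and, by comparing $y$ with $-y$, the last claim.

By closedness, the optimal initial points for positions near $X_s(y)$ lie near
$y$. Monotonicity then forces $J_s(y)\ge0$. This holds for all $s<\tau$ and the
zeros are simple, so $J_s(y)>0$. Hence $X_s$ is injective near $y$, and there
are no kinks near $X_s(y)$.
\end{proof}

\subsection{High initial temperature and sharpness of the transition}

The distances in velocity to the two separatrices $\dot x=\pm w(x)$ are
\begin{equation}\label{uv}
u=w(X)-\dot X,\quad v=-w(X)-\dot X,\qquad\text{and}\qquad
\dot u=-w'u,\quad\dot v=w'v .
\end{equation}
So $u$ and $v$ keep their signs, and the energy $E(y)=uv=\dot X^2-w(X)^2$ is
conserved. With $\theta=\lambda y$, $S=\sinh\theta$, $C=\cosh\theta$ and
$q=\tanh(\theta/2)$, the initial values are
\begin{equation}\label{uv0}
u_0=S-w(C-1)=S(1-wq),\qquad v_0=S-w(C+1)=(C+1)(q-w).
\end{equation}
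For $y>0$, $u_0$ has the sign of $\lambda$. By \eqref{w}, $v_0$ has the sign of
$\beta y-\artanh y$, which is that of $m_\beta-y$.

\begin{lem}\label{outer}
If $m_\beta\le y\le1$, then $J_s(y)>0$ for all $s$.
\end{lem}

\begin{proof}
On $[m_\beta,1]$ we have $v_0\le0$ and $v_0'\le0$. For $\lambda\ge0$ the second
inequality holds because $q-w$ is concave and vanishes at $0$. For $\lambda<0$
it holds because $-2/v_0=\coth(\artanh y-\beta y)+q$ decreases on
$(m_\beta,1)$.

Since $v\le0$, we have $\dot X\ge-w(X)$, so $X\ge0$ and $w''(X)\ge0$. The
equation $\ds\partial_yv=w'\partial_yv+w''Jv$ then keeps $\partial_yv\le0$ as
long as $J\ge0$. But at a first zero of $J$ we would have
$\partial_yv=-\dot J>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
Here $m_\beta=0$. By Lemma \ref{outer} and symmetry $X_\tau$ is injective, so
there are no kinks.
\end{proof}

Let $\beta>1$ from now on, and put $I=[-m_\beta,m_\beta]$. The history of
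$m_\beta$ solves $\dot x=-w(x)$ and stays in $(0,1)$. Histories from
$(0,m_\beta)$ have $\dot X<-w(X)$ and stay below it. Optimal histories from
$y\le0$ stay non-positive. So a point $x\ge X_\tau(m_\beta)$ is reached
optimally only from $[m_\beta,1]$, where $X_\tau$ is strictly increasing. It
follows that $\pm m_\beta\in O_\tau$, that $O_\tau\cap I$ is closed, and that
the optimal histories of any kink start in the interior of $I$.

Call the components $(y_-,y_+)$ of $I\setminus O_\tau$ \emph{gaps}. As $X_\tau$
maps $O_\tau$ monotonically onto an interval, $X_\tau(y_-)=X_\tau(y_+)$. Thus
\emph{every gap produces a kink}.

\begin{prop}\label{sharp}
Let $\tau_0=\sup\{\tau:I\subset O_\tau\}$. Then $\tau_0>0$, and the model is
Gibbs at time $\tau$ if and only if $\tau\le\tau_0$.
\end{prop}

\begin{proof}
For $\tau>\tau_0$ there is a gap. For $\tau\le\tau_0$ closedness gives
$I\subset O_\tau$. Then $X_\tau$ is non-decreasing, analytic and non-constant on
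$I$, hence injective, and there are no kinks. For small $\tau$ we have
$J_\tau>0$ on $I$, so there is no gap, and $\tau_0>0$.
\end{proof}

\subsection{Cooling and periodic orbits}

The mechanism in this regime is the one found in \cite{EK}.

\begin{proof}[Proof of Theorem \ref{main}, part 3]
For $0<y<m_\beta$ we have $E(y)<0$ by \eqref{uv0}, and $y<m_b$. As $w$ vanishes
at $0$ and $m_b$, the history of $y$ is trapped in $(0,m_b)$. So only the
constant history ever visits $0$, and $0\in O_\tau$ for all $\tau$. By Lemma
\ref{order} the point $0$ is always good.

Since $E(y)\to0$ as $y\downarrow0$, there are $y_1,y_2\in(0,m_\beta)$ with
$E(y_2)<E(y_1)$. On $(0,m_b)$ the function $w$ is negative and strictly convex.
Hence the history of $y_1$ oscillates between the two simple zeros of
$E(y_1)+w^2$ in that interval, while the history of $y_2$ stays strictly
between them. The two histories meet, so $\tau_0<\infty$ by Lemma \ref{order}.
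Take $t_{\mathrm{per}}=\tau_0/2$.
\end{proof}

\subsection{Heating and the time to reach zero}\label{heating}

For the rest of Section 3 let $\beta>\max\{1,b\}$, that is,
$\lambda>\max\{0,2k\}$. Put $t_0=\tau_0/2$ and $\tau_*=2\tn$. The function
$J_s(0)=\cosh ks-(\lambda-k)\frac{\sinh ks}k$ vanishes at $s=\tau_*$. By Lemma
\ref{order}, for $\tau>\tau_*$ the point $0$ lies in a gap. This gap is
symmetric, so its kink is $0$. Thus $t_0\le\tn$, and $0\in B_t$ for $t>\tn$.

For $0<y<m_\beta$ both $u$ and $v$ are positive. So $\dot X<0$ at all times,
and the history crosses zero at time
\begin{equation}\label{T}
T(y)=\int_0^y\frac{dx}{\sqrt{E(y)+w(x)^2}}
=\int_0^1\Bigl(\frac{E(y)+w(yz)^2}{y^2}\Bigr)^{-1/2}dz .
\end{equation}
Since $E(y)/y^2\to\lambda(\lambda-2k)>0$ as $y\to0$, the second form extends $T$
to an even analytic function on $(-m_\beta,m_\beta)$, with $T(0)=\tau_*$. The
first form shows that $T'>0$ wherever $E'\le0$. This is the case near
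$m_\beta$, because $v_0(m_\beta)=0$, and $v_0'(m_\beta)<0$ by strict concavity
of $q-w$.

We have $\ds(J/\dot X)=E'(y)/(2\dot X^2)$, so $s\mapsto J_s(y)$ has at most one
zero. We call it the \emph{focusing time} $f(y)$, and put $f(y)=\infty$ if
there is none. The function $f$ is smooth where it is finite. Differentiating
$X_{T(y)}(y)=0$ gives $T'=J_T/|\dot X_T|$. Therefore
\begin{equation}\label{fT}
T'(y)\ \text{ has the sign of }\ f(y)-T(y).
\end{equation}

\begin{lem}\label{nokink}
Let $0\le\bar y<m_\beta$ and $T'\ge0$ on $[\bar y,m_\beta)$. If $O_\tau$ does
not meet $(0,\bar y)$, there is no non-zero kink at time $\tau$. If $\bar y=0$,
the conclusion of part 2(a) holds.
\end{lem}

\begin{proof}
The set $\{y\ge\bar y:X_\tau(y)>0\}$ is an interval. On it $J_\tau>0$, by
\eqref{fT} and Lemma \ref{outer}. This proves the first claim. If $\bar y=0$,
then $T(y)>\tau_*$ for $y>0$ by analyticity. So up to time $\tau_*$ only the
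constant history ends at $0$.
\end{proof}

By Lemma \ref{order}, $y\in O_\tau\cap(0,m_\beta)$ implies $T(y)\ge\tau$. Apply
Lemma \ref{nokink} with $\bar y$ close to $m_\beta$ and
$\tau>\max_{[0,\bar y]}T$. It gives $B_t=\{0\}$ for large $t$. This completes
the proof of the opening statements of part 2.

\subsection{The symmetry-breaking temperature}

\begin{lem}\label{lem:SB}
Equation \eqref{SB} has a unique solution $\bsb>\max\{1,b\}$, and $T''(0)$ has
the sign of $\bsb-\beta$.
\end{lem}

\begin{proof}
We have $w(x)=kx+ax^3+O(x^5)$ with $a=(1-k^3)/3\ge0$, and
\[
-\dot X_0=(\lambda-k)y+\tfrac13Gy^3+O(y^5),\qquad
G=\tfrac12\lambda^2(\lambda-3k)-3a .
\]
Expanding shows that $G$ is the left side of \eqref{SB}. Put
$A=\lambda(\lambda-2k)=4(\beta-1)(\beta-b)$ and $R=\sqrt{A+k^2z^2}$. By
\eqref{T},
\[
T''(0)=-2\int_0^1\bigl[\tfrac13(\lambda-k)G-ka(1-z^4)\bigr]R^{-3}dz .
\]
Integrate by parts, using $(z/R)'=A/R^3$ and $R(1)=\lambda-k$. This gives
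$\frac32AT''(0)=12ka\int_0^1z^4R^{-1}dz-G$, which is the right side of
\eqref{SB} minus the left side. As $A=(R+kz)(R-kz)$, we can rewrite it as
\[
\tfrac32T''(0)=12a\int_0^1\frac{z^3\,dz}{R(R-kz)}
+\Bigl(\frac{k^2}{\lambda-2k}-\frac{\lambda-k}2\Bigr).
\]
This decreases strictly to $-\infty$ as $\lambda$ increases. It is positive for
$\lambda$ near $\max\{0,2k\}$. Indeed, there the bracket tends to $+\infty$ if
$k>0$, while for $k\le0$ it tends to $0$ and $a>0$.
\end{proof}

\subsection{Counting the bad points}

\begin{prop}\label{key}
Let $b\le3/2$ and $0<y<m_\beta$.
\begin{itemize}
\item[(i)] If $T'(y)=0$, then $T''(y)>0$.
\item[(ii)] If $T'(y)<0$ and $f'(y)=0$, then $f''(y)>0$.
\end{itemize}
\end{prop}

\begin{proof}
In each case a monotone quantity carries an inequality from time $0$ to the
focusing time $\tau=f(y)$. Let $c=-\dot J_\tau>0$. Implicit differentiation
gives $cf'=\partial_yJ_\tau$, and $cf''=\partial_y^2J_\tau$ if $f'=0$. In case
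(i) it also gives $|\dot X_\tau|T''=\partial_yJ_\tau$, so the claim there is
that $f'>0$. We may thus assume $f'\le0$ in both cases.

For $s<\tau$ we have $J>0$ and $x:=X_s(y)>0$. Near this history we can regard
$u$ and $v$ as functions of time and position. Primes denote derivatives in the
position, $\ds$ is the derivative along the history, and $\hat g=xg'-g$. By
Lemma \ref{lem:w},
\begin{equation}\label{wineq}
0\le3\hat w\le x^2w''\le x^3w''',\qquad w''''\ge0 .
\end{equation}
We have $u-v=2w$, $\dot x=w-u$, $\dot J=(w'-u')J$ and $\ds(Jg')=J(\dot g)'$.
Repeated differentiation of $\dot u=-w'u$ therefore yields
\begin{equation}\label{transport}
\begin{aligned}
\ds(Ju')&=-J(w'u'+w''u),\\
\ds(J\hat u)&=-J(\hat wu'+xw''u),\\
\ds(J^3u'')&=-J^3(3w''u'+w'''u),\\
\ds(J^4u''')&=J^4(3u''v''-4w'''u'-w''''u).
\end{aligned}
\end{equation}
The first three equations hold for $v$ with the opposite sign on the right.
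The functions $Ju'=\partial_yu$ and
$J^3u''=J\partial_y^2u-\partial_yJ\,\partial_yu$ are smooth up to $s=\tau$, and
likewise for $v$. As $s\uparrow\tau$,
\begin{equation}\label{limits}
Ju',\,Jv'\to c,\qquad J\hat u,\,J\hat v\to cX_\tau\ge0,\qquad
J^3u'',\,J^3v''\to-c^2f'\ge0 .
\end{equation}
Integrating \eqref{transport} backwards gives $u'>0$, and then $\hat u\ge0$ and
$u''\ge0$, on $[0,\tau)$. Lemma \ref{static}(i) now gives $v'>0$ at time $0$.
Integrating forwards, $v'>0$ on $[0,\tau)$. Hence $J\hat v$ and $J^3v''$ are
non-decreasing.

(i) Here $X_\tau=0$, so $\hat v\le0$ by \eqref{limits}. Put
$P=J^3(u''-3\hat u/x^2)$. From \eqref{transport} and
$\ds\log(J/x)=-(\hat u-\hat w)/x$ we get
\[
(x/J)^3\dot P=6\hat u\hat v-3\hat u(x^2w''-3\hat w)-u(x^3w'''-3\hat w)\le0 .
\]
Lemma \ref{static}(ii) says that $P<0$ at time $0$. But $J/x$ has a finite limit
at time $\tau$, so $P\to-c^2f'\ge0$. This is a contradiction.

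(ii) Here $X_\tau>0$ and $f'=0$. So $v''\le0$ by \eqref{limits}, that is,
$u''\le2w''$. Put $r=u/(xu')\in(0,1]$ and $Q=J^4(u'''-ru''/x)$. We have
\[
-\ds\log\frac{Jr}x=\frac{2(\hat u-\hat w)}x-\frac{w''u}{u'}\le2(1-r)u' .
\]
Together with \eqref{transport} and \eqref{wineq} this gives
\begin{align*}
J^{-4}\dot Q&\le-4w'''u'+\frac rx\bigl(3w''u'+w'''u+2(1-r)u'u''\bigr)\\
&\le w'''u'\bigl(-4+3r+r^2+4r(1-r)\bigr)=-w'''u'(1-r)(4-3r)\le0 .
\end{align*}
Lemma \ref{static}(iii) says that $Q<0$ at time $0$. As $s\uparrow\tau$, we have
$J^3u''\to0$, and $\partial_yJ/J$ stays bounded. Hence $Q$ has the same limit as
$J^4u'''=\partial_y(J^3u'')-3(\partial_yJ/J)J^3u''$, namely
$-c\,\partial_y^2J_\tau=-c^2f''$. So $f''>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2(a)]
By Lemma \ref{nokink} it suffices to show that $T'\ge0$ on $(0,m_\beta)$. Let
$b\le3/2$. If $\beta<\bsb$, then $T'>0$ just to the right of $0$, and by
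Proposition \ref{key}(i) $T'$ cannot have a first positive zero. The case
$\beta=\bsb$ follows by continuity in $\beta$.

Now let $b>3/2$ and $\lambda\downarrow0$. By \eqref{uv0},
$E/(\lambda y^2)\to-2w(y)/y$ in $C^1$, as functions of $y^2\in[0,1]$. The limit
has negative derivative, since $\hat w>0$ on $(0,1]$ and $w'''(0)>0$. So for
small $\lambda$ both $E/y^2$ and $w(yz)^2/y^2$ decrease in $y\in(0,m_b]$, and
$T$ increases there by \eqref{T}. On $[m_b,1]$ we have
$E'/\lambda\to-2(yw)'<0$ uniformly, so $T'>0$ on $[m_b,m_\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2(b)]
Now $T''(0)<0$. So $T'$ has a first positive zero $\bar y$, and $T'<0$ on
$(0,\bar y)$. Let $\tau_1=2t_1=\sup\{\tau:0\in O_\tau\}\le\tau_*$. For
$\tau<\tau_1$ the point $0$ is good by Lemma \ref{order}.

For $\tau>\tau_1$ there is a gap $(-y_+,y_+)$, and its kink is $0$. Thus
$T(y_+)=\tau\le f(y_+)$, and $y_+\ge\bar y$ by \eqref{fT}. Letting
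$\tau\downarrow\tau_1$, closedness shows that $0$ is a kink already at time
$\tau_1$. Hence $\tau_0<\tau_1$ by Proposition \ref{sharp}.

Assume now that $b\le3/2$. By Proposition \ref{key}(i), $T'>0$ on
$(\bar y,m_\beta)$. Lemma \ref{nokink} gives $B_t=\{0\}$ for $t>t_1$.

For $\tau_0<\tau<\tau_1$ there is at least one positive kink. Suppose there are
two, with optimal initial points $y_1<y_2$ and $y_3<y_4$, where $y_2<y_3$. As
$X_\tau(y_1)=X_\tau(y_2)>0$, some $p\in(y_1,y_2)$ has $X_\tau(p)>0$ and
$J_\tau(p)\le0$. Thus $f(p)\le\tau<T(p)$, and $p<\bar y$ by \eqref{fT}. The same
holds for some $p'\in(y_3,y_4)$. But $f(y_2)\ge\tau$ by Lemma \ref{order}. So
$f$ attains its maximum over $[p,p']$ at an interior point. This contradicts
Proposition \ref{key}(ii).
\end{proof}

\section{Very cold dynamics: Three bad points at the same time}

For large $b$ the kink at zero forms almost immediately, while histories which
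start far from zero still focus before they get there.

\begin{proof}[Proof of Proposition \ref{counter}]
Here $\lambda=4$. Inside $[-1,1]$ every history has speed at most $e^4$, because
$\dot X^2\le E+1=(C-wS)^2$. As $b\to\infty$ we have $\tau_*\to0$,
$m_\beta\to1$, and $w\to-1$ on $(0,1)$. Hence $E(y)\to e^{8y}-1$, and
$T(y)\to ye^{-4y}$ by dominated convergence. Take $b$ so large that
$T(\frac14)>T(\frac12)$ and $e^4\tau_*<\frac14$.

Choose $y\in(\frac14,\frac12)$ with $T'(y)<0$, and let
$\zeta=\sup\{\tau:y\in O_\tau\}$. Then $\zeta\le f(y)<T(y)$, so $X_\zeta(y)>0$
and $y\in O_\zeta$. For $\tau>\zeta$ the point $y$ lies in a gap $(y_-,y_+)$. By
monotonicity, the kink of this gap satisfies
\[
X_\tau(y_+)\ge X_s(y_+)-e^4(\tau-s)\ge X_s(y)-e^4(\tau-s)
\qquad\text{for }0\le s\le\zeta .
\]
Take $s=\zeta$ if $\zeta\ge\tau_*$, and $s=0$ otherwise. In both cases the kink
is positive for all $\tau$ slightly larger than $\max\{\zeta,\tau_*\}$. At these
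times $0$ is bad as well, by Section \ref{heating}.
\end{proof}

\section{Appendix}

\subsection{Convexity properties of $w$}

\begin{lem}\label{lem:w}
If $b=0$, then $w(x)=x$. If $b>0$, then $w''>0$ on $(0,1]$. If $b\le3/2$, then
\eqref{wineq} holds on $[0,1]$, and $w''(x)\ge2(1-k^3)x$ there.
\end{lem}

\begin{proof}
Let $b>0$, $x>0$ and $g=\artanh x-bx$. Where $w\le0$ we have
$w''=(1-w^2)(g''-2wg'^2)>0$. Where $w>0$, convexity of $g$ gives $g'>0$, that
is, $k+bx^2>0$. There also $D'=-bwD-\sinh bx<0$, so $w''>0$ by \eqref{w}.

For the last claims it suffices to show that the Taylor coefficients of $w$ of
order $3,5,\dots$ are non-negative. Write $D=1-\sum_{n\ge1}a_nx^{2n}$, where
$a_n=b^{2n-1}(2n-b)/(2n)!$. For $0<b\le3/2$ we have
$\frac12\ge a_1\ge a_2\ge\dots>0$, because $a_{n+1}/a_n$ is largest for $n=1$
and $b=3/2$, where it equals $15/16$. As $\sum a_n=1-e^{-b}<1$, the series
$1/D=\sum c_nx^{2n}$ and $1/D^2=\sum d_nx^{2n}$ converge on $[-1,1]$, and
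$0\le c_n\le d_n$. For $n\ge1$,
\[
c_n=\sum_{j=1}^na_jc_{n-j}\le a_1c_{n-1}+c_{n-1}\le\tfrac32c_{n-1},\qquad
d_n=\sum_{j=0}^nc_jc_{n-j}\le c_n+\tfrac32d_{n-1}\le3d_{n-1}.
\]
So the coefficient $bd_{n-1}+(1-b)d_n$ of $x^{2n}$ in $w'$ is non-negative.
\end{proof}

\subsection{Inequalities at time zero}

In this subsection $u,v$ are the functions \eqref{uv0}, everything is evaluated
at $y$, and $\hat g=yg'-g$.

\begin{lem}\label{static}
Let $b\le3/2$, $\lambda>0$ and $0<y<m_\beta$. Suppose that $u''\ge0$ and
$\hat u\ge0$.
\begin{itemize}
\item[(i)] We have $v'>0$.
\item[(ii)] If $\hat v\le0$, then $y^2u''<3\hat u$.
\item[(iii)] If $v''\le0$, then $yu'''<ru''$, where $r=u/(yu')$.
\end{itemize}
\end{lem}

\begin{proof}
Differentiation gives
\begin{align*}
yv'&=\theta(C-wS)-yw'(C+1),\\
\hat u&=\theta C-S-w\theta S-\hat w(C-1),\\
y^2u''&=\theta^2S-w\theta(\theta C+2S)-2\hat w\theta S-y^2w''(C-1),\\
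y^3u'''&=\theta^3C-w\theta^2(\theta S+3C)-3\hat w\theta^2C-3y^2w''\theta S
-y^3w'''(C-1).
\end{align*}
We use \eqref{wineq} and the bound $0\le(\theta C-S)(C+1)\le\theta S^2$, which
follows from $\theta\le S\le\theta C$. In (ii) and (iii) the multiplier $\rho$
is chosen to eliminate the term with $w$, whose sign is unknown.

(i) This is clear if $w'\le0$. Otherwise use $w<q$ and
$y^2w''(C-1)\ge\theta^2\hat w$ to get
\[
y^2u''-2\theta q\,yv'=\theta^2\bigl[(C-1)(w-q)-w\bigr]-y^2w''(C-1)
\le-\theta^2yw'<0 .
\]
As $u''\ge0$, this gives $v'>0$.

(ii) Let $\rho=2+\theta C/S\ge3$. Then
\[
y^2u''-\rho\hat u=-\frac{\theta^2+\theta CS-2S^2}S-2\hat w\theta S
+(\rho\hat w-y^2w'')(C-1).
\]
The numerator equals $\sum_{n\ge3}(n-2)2^{2n-1}\theta^{2n}/(2n)!>0$. The
hypothesis means $\hat u\le2\hat w$. Hence
\[
y^2u''-3\hat u<\hat w\bigl[(\rho-3)(C+1)-2\theta S\bigr]\le0 .
\]

(iii) Let $\rho=\theta(\theta S+3C)/(\theta C+2S)$. Then
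$\theta C<\rho S\le\frac32\theta C$, since $\theta<CS$ and $2S^2\le3C^2$. In
particular $\rho>1$. We have
\begin{align*}
y^3u'''-\rho y^2u''={}&\theta^2(\theta C-\rho S)-\hat w\theta(3\theta C-2\rho S)\\
&-3\theta Sy^2w''+(C-1)(\rho y^2w''-y^3w'''),
\end{align*}
and
\[
(\rho-1)(C+1)=\frac{\theta^2S+2(\theta C-S)}{\theta C+2S}(C+1)
\le\theta S\Bigl(1+\frac\theta{\theta C+2S}\Bigr)\le\tfrac43\theta S .
\]
The hypothesis means $u''\le2w''$. Hence
\begin{equation}\label{gain}
yu'''-u''<w''\bigl[(\rho-1)(C+1)-3\theta S\bigr]\le-\tfrac53\theta Sw'' .
\end{equation}

It remains to bound $(1-r)u''$. Let $w_-=\max\{-w,0\}$. From $u=S(1-wq)$,
$yw'\ge w$ and $0\le yq'\le q\le\theta/2$ we obtain
\[
1-r\le\frac{yu'}u-1=\frac{\theta C}S-1-\frac{y(wq)'}{1-wq}
\le\frac{\theta^2}3+\theta w_- .
\]
We claim that $w_-u''\le Sw''$. If $2w_-\le S$, this follows from $u''\le2w''$.
Otherwise $ky\le w<0$, so $-\frac12\le k<0$, $\theta\le S<2w_-\le y<1$ and
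$C<2$. Then $y^2u''\le S^3+4w_-S^2\le3y^2S$, and
$w_-u''\le\frac32yS\le Sw''$ by Lemma \ref{lem:w}. Therefore
\[
(1-r)u''\le\tfrac23\theta^2w''+\theta Sw''\le\tfrac53\theta Sw'' .
\]
Adding this to \eqref{gain} proves (iii).
\end{proof}

\end{document}
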